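# Asymmetric ballistic growth with rare noise: a sharp threshold for LIS statistics and Tracy–Widom fluctuations beyond it

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katzav, Nechaev and Vasilyev conjectured that a simple nonlinear growth equation, driven by Bernoulli noise of very low intensity, has the statistics of the longest increasing subsequence (LIS). We prove the conjectured Tracy–Widom law and find the exact threshold at which their centering fails. We then show that the law persists polynomially beyond this threshold, after an explicit shift. The same argument gives the first three terms of the limit shape of Bernoulli last passage percolation at small density.

## I. Introduction

The longest increasing subsequence of $N$ independent uniform numbers has length close to $2\sqrt N$ [1]. Its fluctuations, on the scale $N^{1/6}$, are described by a GUE Tracy–Widom variable $\chi$ [2]. The same law governs several exactly solvable growth processes [3–6].

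Katzav, Nechaev and Vasilyev [7] proposed to find these statistics in a stochastic equation whose lattice form is
$$h(x,t+1)=\max\{h(x,t),h(x-1,t)\}+\eta(x,t),\qquad h(x,0)=h(0,t)=0. \tag{1}$$
The $\eta(x,t)$ are independent Bernoulli variables of mean $p$. From a relaxation argument and simulations, they predicted the mean $pt+2\sqrt{pxt}$ and the variance $\mathrm{Var}(\chi)(pxt)^{1/3}$ for $p<L^{-2}$, where $L\ge x$ is the system size. They conjectured a Tracy–Widom limit.

Equation (1) is last passage percolation with Bernoulli weights on the sites. Unlike the Bernoulli model of [6], it has no known exact solution. For a fixed weight law, Tracy–Widom fluctuations are known in $n\times n^a$ rectangles with $a<3/7$ [8]. They are also known for polymers in part of the intermediate disorder regime [9]. For general weights, the limit shape is known near the axes [10] and up to constants on the diagonal [11]. These results give neither the fluctuations of the Bernoulli model in a square nor the corrections to its shape.

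In this work we compare (1) with the solvable geometric model, and we compute the difference of the two heights even when it far exceeds their fluctuations. For an $n\times n$ square the difference is negligible only if $p\ll n^{-1/2}$. We obtain the Tracy–Widom law for $n^{-2}\ll p\le n^{-8/19-\varepsilon}$.

We replace weights one row at a time, in the spirit of the Lindeberg method used in [9]. The cost of one row is a statistic of the environment near the optimal path. Such statistics were studied for exponential weights by Martin, Sly and Zhang [12]. Here the environment below the row is not solvable, and we determine the statistic from counting identities and a one-sided resampling inequality. The resampling uses the invariance of passage times under the RSK correspondence [13] and is related to the Gibbs property of [14].

Section II gives the definitions and results. Section III constructs the resampling, and Section IV counts the almost optimal crossings of a row. Section V proves the results, and Section VI concludes. The Appendix contains the a priori estimates.

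## II. The height profile as a truncated solvable growth process

Given nonnegative weights on $\mathbb Z^2$, the *passage time* from $u$ to $v$ is the largest weight of an up-right path from $u$ to $v$, endpoints included. Let the weights $w_v$ be independent with $P(w_v\ge r)=p^r$, where $p\le1/2$. The truncated weights $w_v\wedge1$ are Bernoulli with mean $p$. Write $G$ and $B$ for the passage times from $(1,1)$ to $(m,n)$ in the fields $w$ and $w\wedge1$.

Put $m=x$, $n=t-x+1$ and $\eta(i,i+j-2)=w_{ij}\wedge1$. By (1), $h=h(x,t)$ is the largest passage time in $w\wedge 1$ from a site $(i,2-i)$, $i\ge1$, to $(m,n)$. In particular $h\ge B$. We assume $m\le n$ and define
$$K=\sqrt{pmn},\qquad \kappa=\sqrt{pn/m},\qquad \sigma=K^{1/3}(1+\kappa)^{2/3},$$
$$s=\frac{(2+\kappa)^2}{1+\kappa}\,pK,\qquad \bar h=p(m+n)+2K-\frac{2+\kappa}{1+\kappa}\,pK .$$

**Theorem 1.** *Fix $\varepsilon\in(0,1)$. If $\kappa\le1$, $p\le K^{-\varepsilon}$ and $K$ is large, then*
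$$\|G-B-s\|_{2}\le C_\varepsilon K^{\varepsilon}\big(p^{5/4}K+K^{2/7}\big).$$
*If also $m\le(1-\varepsilon)n$, the same bound holds with $h$ in place of $B$.*

**Theorem 2.** *Fix $\varepsilon>0$. Let $K\to\infty$ with $x\le(\frac12-\varepsilon)t$, and assume one of the following:*

*(a) $\kappa\le1$ and $p\le K^{-8/15-\varepsilon}$;*

*(b) $\kappa>1$, $x\to\infty$ and $p\le x^{-2}$.*

*Then $(h-\bar h)/\sigma$ converges to $\chi$ in distribution, together with its mean and variance. The same holds for $B$, with $m\le n$ replacing the restriction on $x/t$.*

Since $K=\kappa x$, the two cases cover the whole conjectured range $p<x^{-2}$, $x\to\infty$, $pxt\to\infty$. The variance predicted in [7] must be multiplied by $(1+\kappa)^{4/3}$. The validity of the predicted centering is settled as follows.

**Corollary 3.** *Let $K\to\infty$ with $\kappa\le1$, $p\le K^{-\varepsilon}$ and $x\le(\frac12-\varepsilon)t$. Then $(h-pt-2\sqrt{pxt})/\sigma$ converges to $\chi$ in distribution if and only if $(p+x/t)K^{2/3}\to0$.*

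**Corollary 4.** *Let $g_p(y)=\lim_n n^{-1}EB(\lfloor yn\rfloor,n)$. For fixed $y,\varepsilon>0$ and $p\to0$,*
$$g_p(y)=2\sqrt{py}+p(1+y)-2p^{3/2}\sqrt y+O(p^{7/4-\varepsilon}).$$

The first two terms agree with the geometric model. The third is the first that distinguishes the two models.

We use two known facts about $G$. First, by [15, Theorem 1.1], $(G-\mu)/\sigma_G$ converges to $\chi$ in distribution along any sequence with $m,n,K\to\infty$, where
$$\mu=\frac{p(m+n)+2K}{1-p},\qquad \sigma_G=\frac{K^{1/3}(1+\sqrt{pn/m})^{2/3}(1+\sqrt{pm/n})^{2/3}}{1-p}. \tag{2}$$
Second, the law of $G$ is log-concave. This is [16, Corollary 1], applied to the Meixner representation of $G$ in [3].

The distribution function and the tail of $G$ are therefore log-concave. By the first fact, each decreases by a fixed factor over a distance $\sigma_G$ from $\mu$. Hence, whenever $m,n,K$ exceed an absolute constant,
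$$P(|G-\mu|\ge r\sigma_G)\le Ce^{-cr}. \tag{3}$$

We now fix the scales for the proof of Theorem 1:
$$\tau=\frac{\varepsilon}{100},\qquad \delta=K^\tau(p^{1/4}+K^{-1/7}),\qquad \ell=K^\tau\delta^{-3},\qquad b=\lceil \ell\kappa/p\rceil .$$
For large $K$ they satisfy
$$\delta\le K^{-10\tau},\qquad \ell\le K^{3/7},\qquad p/\kappa\le\sqrt p\le K^{-2\tau}\delta^2,\qquad p\ell\le K^{-3\tau}\delta. \tag{4}$$

We measure $a$ columns by $X=\kappa a$ and $a'$ rows by $Y=pa'/\kappa$. The $m\times n$ rectangle then has both sides equal to $K$, and $b$ rows have height about $\ell$. Put $L=X+Y$ and
$$\mathcal E(L)=K^{\tau/3}(1+L^{1/3}+\sqrt p\,L).$$
Then $\mathcal E(L)\le CK^{-\tau/3}\delta^2L$ for $L\ge\ell/2$.

A field between $w\wedge1$ and $w$ is called *intermediate*. A path from $(1,1)$ to $(m,n)$ is *almost optimal* if its weight in some intermediate field is within $K^{\tau/3}$ of the maximum. A statement holds *typically* if it fails with probability at most $K^{-D}$, where $D$ may be taken arbitrarily large. Constants may depend on $\varepsilon$ and $D$.

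**Lemma 5.** *Under the assumptions of Theorem 1, the following hold typically.*

*(a) In every rectangle inside $[-3m,3m]\times[-3n,3n]$, every path collects at most $K^{\tau/3}(1+\sqrt pL)$ from the field $w-w\wedge1$. If $1/100\le X/Y\le100$, the passage time across the rectangle in any intermediate field is $2\sqrt{XY}+\kappa Y+O(\mathcal E(L))$.*

*(b) If two sites of an almost optimal path are at least $b$ rows apart, their displacement satisfies $|X/Y-1|\le\delta/10$.*

*(c) If $p\ge K^{-2}$, an almost optimal path collects $w$-weight at most $k_0$ in each row, for a constant $k_0$.*

*(d) If $m\le(1-\varepsilon)n$, then $h-B\le\delta^{-2}$.*

The proof is in the Appendix. In Sections III and IV we assume $p\ge K^{-2}$, so that $n\le K^3$. All random variables below then have moments bounded by powers of $K$. Atypical events thus contribute less than any prescribed negative power of $K$ to our expectations, and we omit these terms.

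## III. Moving a unit of height in the solvable process

Consider nonnegative integer weights on $[1,a]\times[1,a']$. Let $H(i,j)$ be the passage time from $(1,1)$ to $(i,j)$, with $H=0$ on the axes.

**Lemma 6.** *Let $1\le i<i'\le a$. On the configurations with $H(i',a')>H(i'-1,a')$ there is an injective map $T_{i,i'}$ that preserves the total weight and has these properties.*

*(i) It increases $H(z,a')$ by $\mathbf 1\{i\le z<i'\}$.*

*(ii) If $u$ is on the bottom or left side, the passage time from $u$ to $(z,a')$ changes by at most one. It does not increase if $z<i$.*

*(iii) If $u$ is on the bottom side, the passage time from $u$ to $(i,a')$ increases by exactly one.*

*Proof.* Define the dual weights
$$d_{zj}=\min\{H(z-1,j),H(z,j-1)\}-H(z-1,j-1)\ge0 .$$
They vanish in the first row and column. The difference $w_{zj}-d_{zj}$ is the mixed second difference of $H$, so $\sum w=H(a,a')+\sum d$.

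Raise the top row of $H$ as in (i), and keep the right column and all the $d_{zj}$ fixed. Recover the rest of the array from the displayed formula, working backwards. The new array $H'$ is nondecreasing in both coordinates and satisfies $H\le H'\le H+1$. It is therefore the passage array of a nonnegative configuration with the same total weight. The construction is injective.

For (ii) and (iii) we recall the isometry of [13], with a short proof. Let $f=H(\cdot,j-1)$, $g=H(\cdot,j)$ and $\gamma_r=f(r)-g(r-1)$. Then
$$w_{rj}=g(r)-g(r-1)-\gamma_r^+,\qquad d_{rj}=f(r)-f(r-1)-\gamma_r^+ .$$
Compare two pairs of rows: the increments of $f$ lying below $w_{\cdot j}$, and $d_{\cdot j}$ lying below the increments of $g$. Their passage times from column $y$ to column $z$ are $g(z)-f(y-1)$ plus, respectively,
$$\max_{y\le q\le z}\Big(\gamma_q-\sum_{r=q}^z\gamma_r^+\Big)\quad\text{and}\quad\max_{y\le q\le z}\Big(\gamma_q-\sum_{r=y}^q\gamma_r^+\Big).$$
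Both maxima equal $\min\{0,\max_{y\le r\le z}\gamma_r\}$.

Apply this exchange for $j=2,\dots,a'$. For $u$ on the bottom side, the passage time from $u$ to $(z,a')$ becomes
$$H(z,a')+\max_v\{c_v-H(v)\}.$$
Here the $c_v$ depend only on $u$, $z$ and the dual weights, and $v$ runs over sites of the top row strictly left of $z$. By transposition, the same formula holds for $u$ on the left side, with $v$ running over sites of column $z$ below the top. Since $0\le H'-H\le1$, (ii) and (iii) follow. ∎

For geometric weights, $T_{i,i'}$ preserves the probability of each configuration.

Let $w^{(j)}$ be the field obtained by truncating all rows below row $j$, and let $G_j$ be its passage time. Thus $G_1=G$ and $G_{n+1}=B$.

Fix a row $j$ with $2b\le j\le n-2b$ and a field $w^{(j')}$ with $j'\le j$. In this field, let $U(i)$ be the passage time from $(1,1)$ to $(i,j-1)$, and let $V(i)$ be the passage time from $(i,j+1)$ to $(m,n)$. Put
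$$S=U+V,\qquad I_i=U(i)-U(i-1),\qquad J_i=V(i)-V(i+1).$$
We call $S$ the *profile* at row $j$. It does not depend on the weights in that row, and its maximum is the passage time when they are set to zero. Define
$$R=\delta m(n-j)/n,\qquad \mathcal I=\{1\le i\le m:\ |i-mj/n|\le R\},\qquad M=\max_{\mathcal I}S .$$
By Lemma 5(b,c), typically $M$ is the global maximum of $S$, and all sites within any fixed constant of it lie in the interior of $\mathcal I$. For interior sites put
$$\lambda_i=\max_{z\in\mathcal I,\,z<i}S(z)-S(i),\qquad \rho_i=\max_{z\in\mathcal I,\,z>i}S(z)-S(i).$$

A superscript $0$ will mean that row $j$ is set to zero. A *test function* is either $\varphi=1$ or
$$\varphi=\delta^{-1}+(Z^0)^\pm,\qquad Z^0=G^0-G^0_{j-b}-(j-1)s/n .$$
Finally, let $\alpha=\kappa/(1+\kappa)$.

**Lemma 7.** *Let $\varphi$ be a test function.*

*(V) Let $F\ge0$ be bounded by a power of $K$ and depend only on $U$ and on the increments $J$ inside $\mathcal I$. For $i,i+1\in\mathcal I$,*
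$$E[\varphi F(J)\mathbf 1_{J_i\ge1}]=(1+O(\delta))\,\alpha\,E[\varphi F(J+\mathbf e_i)].$$

*(U) Let the field be $w^{(j-b)}$. For interior $i$, integers $k,l\le2$ and $r\in\{0,1\}$,*
$$E[\varphi;\ \lambda_i\le k-1,\ \rho_i\le l,\ I_i\ge r+1]\ \ge\ (1-C\delta)\,\alpha\,E[\varphi;\ \lambda_i\le k,\ \rho_i\le l,\ I_i\ge r].$$

*Proof.* Each move used below changes $G^0$ and $G^0_{j-b}$ by at most one, by Lemma 6(i,ii). It therefore multiplies $\varphi$ by $1+O(\delta)$.

(V) Apply Lemma 6 to the rectangle $[-2m,m]\times[j+1,n]$, rotated by a half turn. It moves a unit from any positive $J_z$ to any $J_{z'}$ with $z'>z$.

Let $W_-$ and $W_+$ be the blocks of $R_0=\lceil R\rceil$ increments immediately left and right of $\mathcal I$, and let $\Sigma_\pm$ be their sums. The rectangle has height $Y\ge\ell$, and $\kappa R=\delta Y$. So Lemma 5(a) gives, typically,
$$\Sigma_\pm=(1+O(\delta))\kappa R_0+O(\delta^2Y)=(1+O(\delta))\kappa R_0 .$$

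Move a unit from $z\in W_-$ to $i$, counting the move with multiplicity $J_z$. In the image configuration this multiplicity is $J_z+1$. Injectivity and summation over $z$ give
$$(1-C\delta)E[\Sigma_-\varphi F(J+\mathbf e_i)]\le E[(\Sigma_-+R_0)\varphi F(J)\mathbf 1_{J_i\ge1}].$$
Moving a unit from $i$ to $z\in W_+$ with multiplicity $J_z+1$ gives
$$(1-C\delta)E[(\Sigma_++R_0)\varphi F(J)\mathbf 1_{J_i\ge1}]\le E[\Sigma_+\varphi F(J+\mathbf e_i)].$$
Together these prove (V).

(U) Take the rectangle with rows $j-b,\dots,j-1$ and columns from $i-\lceil(1+\delta)bm/n\rceil$ to $2m$. Its weights are untruncated.

On the event on the right, $S(i)\ge M-2$. Typically, then, an optimal path to $(i,j-1)$ extends to an almost optimal path. By Lemma 5(b), it enters the rectangle through the bottom side.

Apply $T_{i,z}$ with $i<z\le i+R_1$, where $R_1=\lceil\delta bm/n\rceil$. Decompose paths according to their first site in the rectangle. By Lemma 6, $U(i)$ increases by one, $U$ does not increase left of $i$, and it increases by at most one right of $i$. The image therefore lies in the event on the left.

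Count the move with multiplicity equal to the increment of $H$ at $z$ in the top row. By Lemma 5(a), these increments typically sum to $(1+O(\delta))\kappa R_1$. The first inequality in the proof of (V) now applies in the same way. ∎

## IV. The number of almost optimal crossings of a row

Let $N_k$ be the number of sites of $\mathcal I$ with $S\ge M-k$. We first bound it, and then compute the weighted mean of $N_1$.

**Lemma 8.** *For each fixed $k$ and each field $w^{(j')}$ with $j'\le j$, typically $N_k\le K^\tau/\kappa$.*

*Proof.* Divide $\mathcal I$ into consecutive blocks of $\lceil1/\kappa\rceil$ sites, the last possibly shorter. Mark a block if it contains a site with $S\ge M-k$, and let $Q\ge1$ be the number of marked blocks.

We use Lemma 7(V) with $\varphi=1$. Its proof relies only on Lemma 5(a), so its omitted error is smaller than every power of $K$. By iteration, any $r$ distinct increments are all positive with probability at most $(2\alpha)^r$, for fixed $r$. The number of positive increments in a block thus has bounded moments. Typically it is at most $K^\beta$, for any fixed $\beta>0$.

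Let $A$ be any block other than the last two, and let $A'$ be the next block. For an integer $u\ge0$ put
$$F=Q^u\,\mathbf 1\{\text{the last marked block is }A\text{ or }A'\}.$$
Suppose that $A$ is the $q$-th marked block, and add $r=2k+1$ units to the increments $J$ at any sites of $A'$. The profile is unchanged up to $A$ and is lowered by $r$ beyond $A'$. The new maximum lies in $[M-k,M]$. So the first $q$ marked blocks stay marked, no block beyond $A'$ is marked, and the new value of $F$ is at least $q^u$.

Apply (V) $r$ times, then sum over the $r$ sites and over $A$. Since $\alpha\lceil1/\kappa\rceil\ge1/2$, we obtain
$$4^{-r}E\sum_{q\le Q-2}q^u\le 2K^{\beta r}EQ^u .$$
Thus $EQ^{u+1}\le C_uK^{\beta r}EQ^u$ for every $u$. Take $\beta r=\tau/4$ and apply Markov's inequality with $u$ large. ∎

**Proposition 9.** *For the field $w^{(j-b)}$ and any test function $\varphi$,*
$$\alpha\,E[\varphi N_1]=\big((2-\alpha)^2+O(K^\tau\delta)\big)E\varphi .$$

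*Proof.* Let $N(k,l)$ count the interior sites with $\lambda_i\le k$ and $\rho_i\le l$. Superscripts $U$, $UU$, $V$, $VV$ add the conditions $I_i\ge1$, $I_i\ge2$, $J_i\ge1$, $J_i\ge2$, respectively. Note that $N^U=N$ when $k<0$, and $N^V=N$ when $l<0$. Typically both ends of $\mathcal I$ have $S<M-2$, and we work on this event. Then $N_1=N(1,1)$.

We need two kinds of deterministic identities. The first is, for $k=0,1,2$,
$$\sum_{r=0}^kN(r,r-k-1)=k+1=\sum_{r=0}^kN(r-k-1,r). \tag{5}$$
Indeed, each of the levels $M,\dots,M-k$ has exactly one last site at or above it. A site with $S(i)=M-d\ge M-k$ and $\rho_i<0$ is that site for $\min\{-\rho_i,k-d+1\}$ of the levels. It is counted the same number of times in the left sum. The right sum is the mirror image.

The second kind is
$$N^V(1,0)+N^{VV}(0,-1)=1+N^U(1,0), \tag{6}$$
$$N^U(0,1)+N^{UU}(-1,0)=1+N^V(0,1). \tag{7}$$
To prove (6), join $S(i)$ to $S(i+1)$ by $J_i$ unit steps down followed by $I_{i+1}$ unit steps up. Count all steps down from $M$, together with the steps down from $M-1$ after the last visit to $M$. The first step after a site accounts for $N^V(1,0)$ of these, and the second for $N^{VV}(0,-1)$. The corresponding steps up, into $M$ or into $M-1$ after the last visit to $M$, all end at sites and number $N^U(1,0)$. There is exactly one more step down than up. Identity (7) is the mirror image.

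Write $\bar N=E[\varphi N]/E\varphi$. Let $\approx$, $\gtrsim$ and $\lesssim$ allow additive errors $O(K^\tau\delta)$. Summing Lemma 7 over $i$ and using Lemma 8, we get for $k,l\le2$
$$\bar N^V(k,l-1)\approx\alpha\bar N(k,l),\qquad \bar N^U(k-1,l)\gtrsim\alpha\bar N(k,l).$$
Applying Lemma 7 twice gives
$$\bar N^{VV}(0,-1)\approx\alpha^2\bar N(0,1),\qquad \bar N^{UU}(-1,0)\gtrsim\alpha^2\bar N(1,0).$$

Insert the first pair of relations into (5), and then use (5) with $k-1$ in place of $k$. For $k=1,2$ this yields
$$\alpha\bar N(k,0)\approx k+1-\alpha k,\qquad \alpha\bar N(0,k)\lesssim k+1-\alpha k .$$
Now (6) gives
$$\alpha\bar N(1,1)\gtrsim1+\alpha\bar N(2,0)-\alpha^2\bar N(0,1)\gtrsim4-2\alpha-\alpha(2-\alpha)=(2-\alpha)^2,$$
while (7) gives
$$\alpha\bar N(1,1)\lesssim1+\alpha\bar N(0,2)-\alpha^2\bar N(1,0)\lesssim(2-\alpha)^2 .\qquad∎$$

A one-sided inequality for the non-solvable part $U$ has thus been enough to fix the answer from both sides.

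## V. Growth in the rare noise regime and LIS

### Proof of Theorem 1

The claim for $h$ follows from the claim for $B$ and Lemma 5(d). If $p<K^{-2}$, then $s=O(1)$. Moreover $G-B$ is at most the sum of $w-w\wedge1$ over the rectangle, which has $L^2$ norm $O(1)$. So we assume $p\ge K^{-2}$.

Put $\Delta_j=G_j-G_{j+1}$, and note that $s/n=p^2(2-\alpha)^2/\alpha$. We claim that for $3b<j\le n-2b$ and every test function,
$$E[\varphi\Delta_j]=(1+O(K^\tau\delta))\,\frac sn\,E\varphi. \tag{8}$$
Quantities with hats refer to the profile at row $j$ of $w^{(j)}$. Those without refer to $w^{(j-b)}$.

*The cost of one row.* By Lemma 5(c), the optimal paths for $G_j$ and $G_{j+1}$ typically meet row $j$ only in the set $\mathcal N=\{\hat S\ge\hat M-k_0\}$.

If no weight of row $j$ in $\mathcal N$ exceeds one, then $\Delta_j=0$. Suppose instead that the only nonzero weight there is $w_{ij}=2$. Then
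$$G_j=\max\{\hat M,\hat S(i)+2\},\qquad G_{j+1}=\max\{\hat M,\hat S(i)+1\},$$
so $\Delta_j=\mathbf 1\{\hat S(i)\ge\hat M-1\}$. Given the other rows, the remaining cases have probability $O(p^3|\mathcal N|^2)$, and typically $\Delta_j\le k_0$. Since $\varphi$ does not depend on row $j$, Lemma 8 gives
$$E[\varphi\Delta_j]=p^2E[\varphi\hat N_1]+O(p^3K^{2\tau}\kappa^{-2})E\varphi .$$
By (4), the error is $O(\delta s/n)E\varphi$.

*Restoring the preceding $b$ rows.* Consider $w^{(j-b)}$ with row $j$ set to zero. We have $\hat N_1=N_1$ unless some path within one of the maximum contains a site $v$, in rows $j-b,\dots,j-1$, with $w_v\ge2$.

By Lemma 5(c), such a site typically lies within $2k_0+1$ of the maximum of the profile of $w^{(j-b)}$ at its own row. Call this event $\mathcal A_v$. It does not depend on $w_v$. Setting $w_v$ to zero changes $\varphi$ by at most $w_v$, so
$$E[\varphi;\ \mathcal A_v,\ w_v\ge2]\le Cp^2E[\varphi;\ \mathcal A_v].$$
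Sum over $v$, using Lemma 8 in each of the $b$ rows. The total is at most
$$Cbp^2K^\tau\kappa^{-1}E\varphi\le CK^\tau p\ell\,E\varphi\le\delta E\varphi .$$
Lemma 8 now gives $E[\varphi|\hat N_1-N_1|]\le K^\tau\delta\kappa^{-1}E\varphi$. Together with Proposition 9, this proves (8).

*Summing over the rows.* Let $Z_j=G-G_j-(j-1)s/n$. By Lemma 5(a,b) and (4), an almost optimal path typically collects $O(\delta^{-1})$ from $w-w\wedge1$ in any $3b$ consecutive rows. With Lemma 5(c), this gives $|Z_j-Z^0|\le C/\delta$. It also shows that the first $3b$ and last $2b$ rows change $Z_j$ by $O(\delta^{-1})$, since $bs/n\le Cp\ell\le1$.

For the other rows, $Z_{j+1}=Z_j+\Delta_j-s/n$. Write $Z^0$ as the difference of the two nonconstant test functions. Apply (8) to these and to $\varphi=1$, and use $\Delta_j\le k_0$. We find
$$EZ_{j+1}^2-EZ_j^2\le C\,\frac sn\big(K^\tau\delta\|Z_j\|_2+\delta^{-1}\big).$$
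The maximum $A$ of $\|Z_j\|_2$ over these rows therefore satisfies
$$A^2\le C\big(\delta^{-2}+K^\tau s\delta A+s/\delta\big).$$
It follows that $\|Z_{n+1}\|_2\le C(K^\tau s\delta+\delta^{-2})$. Finally, $s\le CpK$, $\delta^{-2}\le K^{2/7}$ and $pK^{6/7}\le p^{5/4}K+K^{2/7}$. This proves the theorem. ∎

### Proof of Theorem 2

In case (a), expanding (2) gives
$$\mu-s=\bar h+O(p^{3/2}K),\qquad \sigma_G\sim\sigma. \tag{9}$$
The error in Theorem 1, applied with a sufficiently small exponent, is $o(K^{1/3})$. Hence $\|(h-\bar h)-(G-\mu)\|_2=o(\sigma)$, and likewise for $B$. The conclusion follows from (2) and (3). Case (b) needs only a direct coupling, which is given in the Appendix. ∎

### Proof of Corollary 3

By Theorem 1 and (9),
$$\|(h-\bar h)-(G-\mu)\|_2=o(\sigma+pK).$$
On the other hand,
$$pt+2\sqrt{pxt}-\bar h=2K\Big(\sqrt{\tfrac{t}{t-x+1}}-1\Big)+\frac{2+\kappa}{1+\kappa}pK-p .$$
Since $x\ge K\to\infty$, this is positive and comparable to $(p+x/t)K$. If it is $o(\sigma)$, the limit is $\chi$. Otherwise, along a subsequence, the normalized height converges to a nonzero translate of $\chi$ or tends to $-\infty$. ∎

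### Proof of Corollary 4

Let $\phi(a,a')=p(a+a')+2(1-p)\sqrt{paa'}$ and $N=\lceil p^{-4}\rceil$. Suppose that $a+a'\asymp N$ and $a/a'\in[y/2,2y]$. Then Theorem 1, (3) and (9) give
$$EB(a,a')=\phi(a,a')+O(Np^{7/4-\varepsilon}).$$
Superadditivity gives the lower bound on $g_p(y)$.

Let $\Lambda$ be the tangent plane to the concave function $\phi$ at $(y,1)$. For all $a+a'=N+2$ we have
$$EB(a,a')\le\Lambda(a,a')+CNp^{7/4-\varepsilon}.$$
Indeed, for the remaining directions $\Lambda-\phi\ge cN\sqrt p$, while superadditivity gives $EB\le EG\le\mu\le\phi+CNp^{3/2}$.

Cut a long path into $r$ pieces of $N$ steps. There are at most $(N+1)^r$ choices of their displacements. For each choice, the sum of the passage times changes by at most one when a single antidiagonal is changed, provided that shared endpoints are counted once. By McDiarmid's inequality, the expected maximum over the choices exceeds the largest mean by at most $Cr\sqrt{N\log N}$. Letting $r\to\infty$ gives
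$$g_p(y)\le\phi(y,1)+Cp^{7/4-\varepsilon}+C\sqrt{(\log N)/N},$$
and the last term is smaller than $p^{7/4}$. ∎

## VI. Conclusion

The height (1) has Tracy–Widom fluctuations throughout the range conjectured in [7]. For $\kappa\le1$ and polynomially small $p$, the LIS centering is correct exactly when $(p+x/t)K^{2/3}\to0$. The Tracy–Widom law itself survives at least up to $p=K^{-8/15-\varepsilon}$, where the explicit shift of order $pK$ is polynomially larger than the fluctuations.

We do not claim that the exponent $8/15$ is optimal. It comes from balancing the resampling error $\ell^{-1/3}$ against the chance $p\ell$ of meeting a truncated weight. Fixed $p$ and the region $x\ge t/2$ are not covered.

## Appendix: Almost optimal paths and late times

**Proof of Lemma 5(a).** Passage times are monotone in the rectangle. It therefore suffices to treat the $O(K^4)$ rectangles with corners on a grid whose mesh, in the coordinates $X,Y$, is of order one.

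Suppose that sites are occupied independently with probability $q$. An $a\times a'$ rectangle then contains a chain of $r$ occupied sites with probability at most
$$\binom{a+r}{r}\binom{a'+r}{r}q^r\le\Big(\frac{e^2q(a+r)(a'+r)}{r^2}\Big)^r. \tag{10}$$
Take $q=p^2$ and $r\ge C\sqrt pL+\log^2K$. Typically all weights in the box are at most $\log^2K$, and the first assertion follows.

For bounded aspect ratio, (2) gives $\mu=2\sqrt{XY}+\kappa Y+O(\sqrt pL)$ and $\sigma_G\asymp L^{1/3}$. So (3) proves the second assertion for $w$. Rectangles of bounded size are handled by enlarging them. The first assertion extends the estimate to all intermediate fields.

**Proof of Lemma 5(b).** For $\theta\in[0.9,1.1]$ put $\Lambda_\theta(X,Y)=\theta X+(\theta^{-1}+\kappa)Y$. Every passage time we use is at most
$$\Lambda_\theta(X,Y)-\tfrac12\big(\sqrt{\theta X}-\sqrt{Y/\theta}\big)^2+C\mathcal E(L). \tag{11}$$
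For aspect ratios in $[1/100,100]$ this follows from (a). For the others, first enlarge the shorter side until the ratio is in that range.

Let $u\le u'\le v'\le v$ lie on an almost optimal path. Let $(X,Y)$ and $(X',Y')$ be the displacements of the outer and inner pairs. Suppose that $Y'\ge Y/3$, $Y\ge\ell$ and $\theta=\sqrt{Y/X}\in[0.9,1.1]$.

By (a), the weight of the path between $u$ and $v$ is at least $\Lambda_\theta(X,Y)-C\mathcal E(L)$. Bounding its three pieces by (11) gives
$$\big|\sqrt{X'/Y'}-\sqrt{X/Y}\big|\le C\sqrt{\mathcal E(L)/L}\le CK^{-\tau/6}\delta. \tag{12}$$
The whole path has $X/Y=1+O(1/K)$. Any pair at least $b$ rows apart is reached from it in $O(\log K)$ such steps, so the total change of direction is $o(\delta)$.

**Proof of Lemma 5(c).** Compare both ends of a horizontal run with a site of the path $b$ rows away. By (b), the run has at most $\delta\ell/\kappa$ sites. A fixed segment of this length has weight at least $k_0$ with probability at most $(p\delta\ell/\kappa)^{k_0}\le K^{-\tau k_0}$. There are at most $K^6$ segments, so we take $k_0$ large.

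**Proof of Lemma 5(d).** Let an optimal path for $h$ start at $u=(i,2-i)$. Evaluated on the displacement from $(1,1)$ to $u$, the function $\Lambda_\theta$ equals
$$(i-1)\kappa\Big(\theta-\frac{m}{n\theta}-\frac p\kappa\Big).$$
This is nonnegative for $\theta$ close to one, since $m\le(1-\varepsilon)n$. The weight of the path up to any site $v$ in a positive row is at least $B(v)$, the passage time from $(1,1)$. Thus the argument for (12) applies, with the outer displacement measured from $(1,1)$, with $v'=v$, and with $u'$ at half the height of $v$.

Repeated halving gives a site $v$ of the path at height between $b$ and $2b$, whose direction from $(1,1)$ is $1+o(\delta)$. By (11) and (a), the weight up to $v$ is at most $B(v)+C\mathcal E(\ell)$. Hence $h-B\le C\mathcal E(\ell)\le\delta^{-2}$. ∎

**Proof of Theorem 2(b).** Here $\sigma\asymp\sqrt{pn}\,m^{-1/6}\ge m^{1/3}$. The difference $h-B$ is at most the total noise on $m^2$ sites, so $\|h-B\|_2=O(1)$.

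Let $\xi=w-w\wedge1$ and $\nu=E\xi=p^2/(1-p)$. Then
$$|G-B-\nu(m+n-1)|\le\Xi:=\max_\pi\Big|\sum_{v\in\pi}(\xi_v-\nu)\Big|,$$
where $\pi$ runs over paths from $(1,1)$ to $(m,n)$. We claim that $\|\Xi\|_2\le Cm^{1/6}p\sqrt{mn}$. This is $o(\sigma)$ because $p\le m^{-2}$.

If $p^2n\ge m$, cut each column into $m$ nearly equal pieces. A path meets at most $2m$ pieces, each in an interval. By the inequalities of Doob and Rosenthal, the largest absolute centered interval sum in one piece has $L^{12}$ norm $O(p\sqrt{n/m})$. Maximizing over the $m^2$ pieces costs a factor $m^{1/6}$, which proves the claim.

If $p^2n<m$, then $\nu(m+n)\le Cp\sqrt{mn}$. For $r\ge2$, the longest chain of sites with $w\ge r$ has $L^2$ norm $O(\sqrt{p^rmn})$. This follows from (10) if $p^rmn\ge1$, and from counting all such sites otherwise. Summing over $r$ proves the claim.

Finally, $\mu-\nu(m+n)=\bar h+O(pK)$, $pK=o(\sigma)$ and $\sigma_G\sim\sigma$. The conclusion follows from (2) and (3). ∎
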